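\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The map-coloring game needs nine colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Game chromatic number, Map-coloring game, Planar graph, Chordal graph.}

\begin{abstract}
In the \emph{coloring game} Alice and Bob take turns coloring the vertices of a graph $G$ from a fixed palette, so that adjacent vertices get different colors. Alice wants the whole graph to be colored, and Bob wants to prevent it. The \emph{game chromatic number} $\chi_g(G)$ is the size of the smallest palette with which Alice wins. Brams asked how large it can be for a planar graph. The best lower bound has been $8$ since the work of Kierstead and Trotter in 1994.

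We construct a planar graph with $\chi_g(G)\geq 9$. In particular, the inequality $\chi_g\leq 2\chi$, proved by Laso\'n for all matroids, fails for planar graphs. We show that it already fails for treewidth two, and that for chordal graphs it fails by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and let $q$ be a positive integer. Two players, Alice and Bob, move alternately, with Alice starting. A move consists of giving an uncolored vertex a color from $\{1,\dots,q\}$ which does not appear on its neighbors. Alice wins if all vertices get colored, and Bob wins otherwise. The least $q$ for which Alice has a winning strategy is the \emph{game chromatic number} $\chi_g(G)$.

The game was invented by Brams for planar maps (see \cite{Ga81}), and again by Bodlaender \cite{Bo91}. Its original problem, to find the maximum of $\chi_g$ over planar graphs, has guided the subject ever since (see the survey \cite{BaGrKiZh07}). Kierstead and Trotter \cite{KiTr94} placed this maximum between $8$ and $33$. A series of papers brought the upper bound down to $17$, which is due to Zhu \cite{Zh08}, while the lower bound did not move (cf.\ \cite{TuObZi23}). Wu and Zhu \cite{WuZh08} proved a lower bound of $11$ for the related marking game. It does not transfer to the coloring game, where Alice can repeat a color on several neighbors of a vertex.

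The number $8$ is a natural barrier. Laso\'n \cite{La17}, improving a result of Bartnicki, Grytczuk and Kierstead \cite{BaGrKi08}, proved that the analogous game on a loopless matroid $M$ satisfies $\chi_g(M)\leq 2\chi(M)$. In his strategy every element has two reserved colors, and Alice uses one when Bob destroys the other. By the four color theorem, eight colors allow the same kind of reservation in a planar graph, with disjoint pairs on adjacent vertices. The known lower bounds for the other standard classes stop at the same place. Forests have maximum $4$ \cite{Bo91,FaKeKiTr93}, and outerplanar graphs have maximum $6$ or $7$ \cite{KiTr94,GuZh99}. For graphs of treewidth $k$ the upper bound is $3k+2$ \cite{Zh00}, and the lower bounds known to us have the form $2k+O(1)$ (see \cite{FaKeKiTr93}).

In this paper we show that Bob can pass this barrier. In Theorem \ref{planar} we construct a planar graph with $\chi_g(G)\geq 9$. This does not settle the problem of Brams, but to our knowledge it is the first improvement of the lower bound since \cite{KiTr94}. In Theorem \ref{sp} we obtain a graph of treewidth two with $\chi_g(G)\geq 7$. In Theorem \ref{chordal} we obtain chordal graphs of arbitrarily large treewidth $k$ with $\chi_g(G)>2.02k$.

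To defeat the reserved pairs, Bob has to destroy two of them in one move. He prepares this by a long series of threats, which cut the lists of several neighbors of a vertex $H$ down to two colors and give Alice no time to color $H$. Then he colors $H$ himself. The main difficulty is to make the threats real in the plane, where a $K_4$ has no common neighbor and a triangle has at most two. The basic devices, namely double threats and large supplies of vertices attached to a clique, are standard (see \cite{Bo91,FaKeKiTr93}).

\section{Threats}

At any moment of the play, the \emph{list} $L(v)$ of an uncolored vertex $v$ is the set of colors which do not appear on its neighbors. For a set $X$ of uncolored vertices, $L(X)$ is the union of their lists. Lists only shrink, and Bob has won once a list is empty, so we always assume that lists are nonempty. When a vertex of an uncolored clique $X$ gets a color, this color comes from $L(X)$ and disappears from the lists of the rest of $X$. We call an uncolored clique $X$ \emph{short} if $|L(X)|\leq 2|X|-1$.

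A \emph{pendant} of a clique $X$ is a vertex whose neighborhood is exactly $X$. Bob \emph{strikes} $X$ with a color by giving that color to a pendant of $X$. If $X$ is uncolored, he may use any color. In this section we assume that every vertex and edge he wants to strike has an uncolored pendant.

\begin{lemma}\label{basic}
Suppose that it is Bob's turn and $X$ is an uncolored clique. He wins in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a short vertex or a short edge.
\item[(b)] $X$ is a short triangle, and $|L(x)|\leq 4$ for some $x\in X$.
\item[(c)] $X$ is a short triangle, and some uncolored common neighbor of $X$ has a color from $L(X)$ in its list.
\item[(d)] $|X|=4$, $|L(X)|\leq 6$, and $|L(x)|\leq 5$ for some $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bob strikes a short vertex with its only color. If $X$ is a short edge, he strikes it with a color from $L(X)$. If Alice colors one end, the other end is short. Otherwise he strikes in this way again, and after her reply an uncolored end is short.

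(b), (c) Let $X=\{x,y,z\}$, and suppose first that $|L(X)|\leq 4$. Bob strikes $yz$ with a color from $L(\{y,z\})$, which makes $yz$ short. If Alice colors $y$ or $z$, the remaining edge of $X$ is short. Otherwise $yz$ stays short. Either way (a) applies.

Now let $|L(X)|=5$. In case (b) Bob strikes $yz$ with the color of $L(X)$ missing from $L(x)$ (any one, if there are several). In case (c) he gives the common neighbor a color from $L(X)$. Then $|L(X)|\leq 4$. If Alice colors a vertex of $X$, then (a) applies. Otherwise the previous paragraph does.

(d) Let $X=\{x,y,z,t\}$. Bob strikes $xy$ with some $\gamma\in L(x)$. Now $|L(x)|\leq 4$ and $|L(\{x,y\})|\leq 5$. If Alice colors a vertex of $X$, the remaining triangle is short. It satisfies (b), because either it contains $x$, or $x$ has just been colored and $|L(y)|\leq 4$. If she plays elsewhere, Bob strikes $zt$ with $\gamma$, so that $|L(X)|\leq 5$. After her reply either $x$ lies in a short triangle inside $X$, or $x$ is colored and $|L(\{y,z,t\})|\leq 4$. Again (b) applies.
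\end{proof}

We say that Alice \emph{must} make a move of some kind if every other move lets Bob win. Let $X$ be an uncolored vertex or edge with $|L(X)|\leq 2|X|$. If Bob strikes $X$ with any color from $L(X)$, then Alice must color a vertex of $X$, by Lemma \ref{basic}(a). If a vertex remains, it has at most two colors, and he can repeat this. We say that Bob \emph{clears} $X$. Afterwards $X$ is colored, it is Bob's turn again, and Alice has colored nothing outside $X$. In particular, when Alice colors a vertex of a short triangle, Bob can clear the other two.

\begin{lemma}\label{two}
Let $T,T'$ be disjoint uncolored triangles, and let $S\supseteq L(T)$ and $S'\supseteq L(T')$ be sets of five colors. Suppose that either $S=S'$ and some edge joins $T$ to $T'$, or $|S\cap S'|=4$ and each triangle has a vertex with two neighbors in the other. If it is Alice's turn, then Bob wins.
\end{lemma}

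\begin{proof}
If Alice colors a vertex of $T$, Bob clears the rest of $T$. Then $T$ has three distinct colors from $S$, so some vertex of $T'$ has a neighbor with a color from $S'$. Bob wins by Lemma \ref{basic}(b). A move in $T'$ is symmetric. If she plays elsewhere, he strikes an edge between the triangles with a color from $S\cap S'$. Now both triangles satisfy Lemma \ref{basic}(b), and her next move leaves one of them uncolored.
\end{proof}

\section{A strategy for Bob on planar graphs}

We build a graph $G$ by two operations which preserve planarity. The first is to \emph{put} a vertex in a triangular face, joining it to the three corners. The second is to \emph{glue} on a planar graph along one edge or one vertex.

A \emph{trap} in a face $uxy$, with \emph{base} $u$, is obtained as follows. Put $a$ in the face $uxy$, and then $b$ in the face $uay$. Put a vertex in each of the faces $xya$ and $yab$. Along the edge $ab$ glue a $K_4$ on $\{a,b,c,d\}$ with a vertex put in each of its four faces. The six unnamed vertices are the \emph{caps} of their triangles. Thus $a$ is adjacent to $u,x,y$, while $b$ is adjacent to $u,y$. The trap is \emph{intact} if $a,b,c,d$ and the six caps are uncolored.

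A \emph{cell} on an edge $wh$ is obtained from a triangle $whx_1$. Put $x_2$ in the face $whx_1$, then $x_3$ in the face $hx_1x_2$, and then $x_4$ in the face $x_1x_2x_3$. We write
$$K=\{x_1,x_2,x_3,x_4\},\qquad Q=\{x_1,x_2,x_3\}.$$
So $w$ is adjacent to $x_1,x_2$, and $h$ is adjacent to all of $Q$. In each of the three faces at $x_4$ put a vertex, called the \emph{center} of that triangle. Each of the three faces around a center gets a trap with this center as its base. The face $wx_1x_2$ gets a trap with base $w$, and the faces $hx_1x_3$ and $hx_2x_3$ get traps with base $h$. The roles of the two other corners of a trap are chosen arbitrarily.

A \emph{branch} at a vertex $w$ has a vertex $H$ adjacent to $w$, and four vertices $h_1,\dots,h_4$ adjacent to both $w$ and $H$. Twelve cells are glued along each edge $wh_i$. Take a vertex $w$ with two branches, and add $1000$ pendants to every vertex and every edge that contains no cap. Let $G$ consist of two disjoint copies of the result.

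We do not count $w,h$ as vertices of a cell, nor $w$ as a vertex of a branch. A pendant belongs to a cell or a branch if one of its neighbors does. Bob's strategy will win within $250$ of his moves, so pendants never run out. The graph $G$ is planar. It is also chordal with clique number $4$, since it grows by adding vertices adjacent to cliques of size at most $3$.

\begin{theorem}\label{planar}
Bob wins the coloring game on the planar graph $G$ with $q$ colors for every $q\leq 8$. In particular, $\chi_g(G)\geq 9$.
\end{theorem}

We first show that a trap lets Bob win on a short triangle even when Lemma \ref{basic} does not apply to it.

\begin{lemma}\label{trap}
Let $q=8$, and let $T=\{x,y,z\}$ be a short triangle. Suppose that there is an intact trap in $uxy$ whose base $u$ has a color $\alpha\notin L(T)$. If it is Bob's turn, then he wins.
\end{lemma}

\begin{proof}
Fix a set $S\supseteq L(T)$ of five colors with $\alpha\notin S$, and let $D=\{a,b,c,d\}$. Bob strikes $cd$ with $\alpha$, so that $\alpha\notin L(D)$.

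Suppose first that Alice gives a color $\delta$ to some $v\in D$. If $v\in\{a,b\}$ and $\delta\in S$, then $|L(y)|\leq 4$, and Lemma \ref{basic}(b) applies to $T$. Otherwise Bob gives the cap of $T'=D\setminus v$ a color $\varepsilon\notin S\cup\{\alpha,\delta\}$. Then $L(T')$ is contained in the set $S'$ of the five colors other than $\alpha,\delta,\varepsilon$. If $\delta\notin S$, then $S'=S$, and $y$ has a neighbor in $T'$. If $\delta\in S$, then $|S\cap S'|=4$ and $a,b\in T'$. Here $a$ is adjacent to $x,y$, and $y$ is adjacent to $a,b$. In both cases Bob wins by Lemma \ref{two}.

Suppose now that Alice plays outside $D$. Bob gets $T$ colored in one of three ways.
\begin{enumerate}
\item If she colored a vertex of $T$, he clears the rest of $T$.
\item If she did not, and the caps of $xya$ and $bcd$ are both uncolored, he gives the cap of $xya$ a color $\gamma\in S$.
\item Otherwise she colored one of these two caps, and all other caps are uncolored. He gives the cap of $yab$ a color $\gamma\in S$.
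\end{enumerate}
In cases (2) and (3) we get $|L(y)|\leq 4$. By Lemma \ref{basic}(b) Alice must color a vertex of $T$, and Bob clears the rest.

Now $T$ is colored with colors from $S$, the clique $D$ is uncolored, and it is Bob's turn. Let $\beta$ be the color of $y$. He strikes $cd$ with $\beta$, so that $|L(D)|\leq 6$. Since $a$ is adjacent to $u,x,y$, we also have $|L(a)|\leq 5$. By Lemma \ref{basic}(d) Alice must color some $v\in D$, and then $D\setminus v$ is short. If its cap is uncolored, Lemma \ref{basic}(c) applies. This is always so in case (1).

Assume that the cap of $D\setminus v$ is colored. In case (2) we have $v\neq a$, and $L(a)$ misses four distinct colors: $\alpha$, $\gamma$, and the colors of $x$ and $y$. In case (3) we have $v=a$, and $L(b)$ misses four distinct colors: $\alpha,\beta,\gamma$, and the color of $a$. In both cases Lemma \ref{basic}(b) applies to $D\setminus v$.
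\end{proof}

From now on $w$ has color $1$. Bob \emph{opens} a cell with no colored vertex by striking $x_3x_4$ with $1$. This removes $1$ from all lists in $K$. The cell remains \emph{open} as long as all of $K$ is uncolored. A colored vertex of a cell is a \emph{stray} unless it lies in $K$ or is a pendant of a subset of $K$.

\begin{lemma}\label{cell}
Let $q=8$, and consider a cell on $wh$ which Bob has opened. If it is his turn, he wins in each of the following cases.
\begin{enumerate}
\item[(a)] Some triangle $T\subset K$ containing $x_4$ is short, and the cell has at most three strays.
\item[(b)] $Q$ is short, $h$ is colored, and the cell has at most two strays.
\item[(c)] The cell is open, $h$ is colored, and the cell has at most two strays.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{basic}(b) we may assume that $|L(T)|=5$. Let $t$ be the center of $T$. If $t$ is uncolored, then all its colored neighbors are strays. So $|L(t)|\geq 5$, and Lemma \ref{basic}(c) applies. If $t$ is colored, then one of the three traps with base $t$ is intact, and Lemma \ref{trap} applies.

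(b) One of the three traps with base $w$ or $h$ is intact. Neither the color of $w$ nor that of $h$ lies in $L(Q)$, so Lemma \ref{trap} applies.

(c) Bob strikes $x_4$ with the color of $h$. This color differs from $1$, so now $|L(K)|\leq 6$. If Alice colors a vertex of $K$, then (a) or (b) applies. Otherwise there are at most three strays, and Bob strikes $x_3x_4$ with a color from $L(K)$. If she colors one of $x_3,x_4$, then the other has at most four colors and lies in a short triangle, so Lemma \ref{basic}(b) applies. If she colors $x_1$ or $x_2$, then (a) applies. If she plays elsewhere, then Lemma \ref{basic}(d) applies.
\end{proof}

The next lemma is the main step. It lets Bob cut the list of $h$ down to two colors without giving Alice a move anywhere else.

\begin{lemma}\label{load}
Let $q=8$, and let $h$ be one of the vertices $h_i$ of a branch. Suppose that it is Bob's turn, $h$ is uncolored, and no vertex of its cells is colored. Then Bob can win, or reach a position in which it is his turn, $h$ is uncolored with $|L(h)|\leq 2$, and all the moves in between were made in cells of $h$.
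\end{lemma}

\begin{proof}
Bob plays in stages for as long as $|L(h)|\geq 3$. He starts each stage by opening a cell of $h$ with no colored vertex. Alice's reply is a \emph{slip} unless she colors a vertex in the clique $K$ of an open cell. A cell is \emph{spoiled} if a slip has colored one of its vertices. At the start of each stage the number of open cells will equal the number of slips so far, and all strays in open cells will come from slips.

Suppose that her reply is a slip. If it colors $h$, Bob wins by Lemma \ref{cell}(c). If it does not, but it is her second slip, then two cells are open, and Bob colors $h$. After her next move one of these cells is still open and has at most two strays, so he again wins by Lemma \ref{cell}(c). Otherwise the stage ends. We may therefore assume that there is at most one slip, and hence at most one spoiled cell.

Suppose next that she colors a vertex $v\in K$ in an open cell. If this cell is spoiled, the stage ends. So assume that it is not.

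If $v=x_4$ and its color is $\delta$, then $L(Q)$ consists of the colors other than $1$ and $\delta$. Suppose that there is another unspoiled cell in which $x_4$ is the only colored vertex of $K$, say with color $\delta'$. As $|L(h)|\geq 3$, Bob can give $h$ a color different from $\delta$ and $\delta'$. This makes $Q$ short in both cells. Alice's reply misses one of them, and he wins by Lemma \ref{cell}(b). If there is no such cell, the stage ends.

It remains to consider $v\in Q$. Let $A$ be the set of colors which were missing from $L(h)$ at the start of this stage. Then $1\in A$ and $|A|\leq 5$. The triangle $T=K\setminus v$ has $|L(T)|=6$. Bob gives its center a color from $L(T)$, which makes $T$ short. By Lemma \ref{cell}(a) Alice must color a vertex of $T$. Bob clears the other two, and the stage ends. In each of these three moves he may use any color from the lists of the uncolored part of $K$, and he chooses it from $A$ whenever possible. The colors played in this cell are, in order,
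$$1,\ \alpha_1,\ \beta_2,\ \alpha_2,\ \beta_3,\ \alpha_3,\ \beta_4,\ \alpha_4,$$
where Bob chose the $\beta_j$ and Alice gave the $\alpha_j$ to the vertices of $K$. These eight colors are distinct.

We claim that some vertex of $Q$ gets a color outside $A$. Suppose not. One of $\alpha_3,\alpha_4$ is used on $Q$, so a color from $A$ was available when Bob chose $\beta_2$ and $\beta_3$. Hence $A$ contains $1,\beta_2,\beta_3$ and the three colors of $Q$, contradicting $|A|\leq 5$. Since $h$ is adjacent to all of $Q$, its list has shrunk during this stage.

There are at most five stages of the last kind. At most one stage ends with a slip, at most one with a move in the clique of a spoiled cell, and at most two with a move on $x_4$ in an unspoiled cell. So Bob starts at most ten stages, and twelve cells suffice.

Finally we reach a position with $|L(h)|\leq 2$ and Bob to move. If there was no slip, all moves were made in cells of $h$, as required. If there was a slip, then some cell is open and has at most one stray. Bob clears $h$ and wins by Lemma \ref{cell}(c).
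\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Alice's first move misses one of the two copies. Bob gives its vertex $w$ the color $1$. Her second move misses one of the two branches at $w$, and Bob plays in that branch.

Let $q=8$. Bob applies Lemma \ref{load} to $h_1,h_2,h_3,h_4$ in turn. Unless he wins on the way, he reaches a position in which it is his turn, all $h_i$ are uncolored with $|L(h_i)|\leq 2$, and $L(H)=\{2,\dots,8\}$. By Lemma \ref{basic}(a) we may assume that each $L(h_i)$ has exactly two elements. These are four subsets of $\{2,\dots,8\}$, so two of them share a color. Bob gives this color to $H$. Now two of the $h_i$ are short. Alice can color only one of them, and Bob wins by Lemma \ref{basic}(a).

Let $q\leq 7$. Bob opens a cell on $wh_1$, so that $|L(K)|\leq 6$. Each triangle in $K$ has an uncolored common neighbor, its center or $h_1$, whose list contains $L(K)$. By Lemma \ref{basic}(c) he wins if Alice colors a vertex of $K$. Any other move colors at most one of these four neighbors, and removes at most one color from the list of each of the others. Bob picks an edge of $K$ such that both triangles of $K$ containing it still have this neighbor uncolored. He strikes the edge with a color from $L(K)$. If Alice colors one of its ends, then Lemma \ref{basic}(b) applies. If she colors another vertex of $K$, then the remaining triangle $T$ is short, and Lemma \ref{basic}(b) or (c) applies according to whether $|L(T)|\leq 4$ or $|L(T)|=5$. Otherwise Lemma \ref{basic}(d) applies.
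\end{proof}

A simpler version of this strategy works for treewidth two, where the upper bound is $8$ \cite{Zh00}.

\begin{theorem}\label{sp}
There is a chordal graph with clique number $3$ and game chromatic number at least $7$.
\end{theorem}

\begin{proof}
In the construction of $G$, replace each cell by the following one. Take $x_1$ adjacent to $w,h$, then $x_2$ adjacent to $h,x_1$, and then $x_3$ adjacent to $x_1,x_2$. Add two disjoint triangles $abc$, each with its vertex $a$ joined to $w$ and $x_1$. Pendants are added as before. The resulting graph is chordal with clique number $3$.

Bob starts as before, and opens a cell by striking $x_2x_3$ with $1$. Let $T=\{x_1,x_2,x_3\}$. If $q\leq 5$, then $|L(T)|\leq 4$, and after Alice's reply he wins by Lemma \ref{basic}(a) or (b).

Let $q=6$. If Alice does not color a vertex of $T$, then Bob strikes $bc$ with $1$ in an uncolored triangle $abc$ of this cell. He wins by Lemma \ref{two} with $S=S'=\{2,\dots,6\}$. So she must color a vertex of $T$. Bob clears the other two, preferring colors from the set $A$ of colors missing from $L(h)$ before the cell was opened. If both $x_1$ and $x_2$ get colors from $A$, then $A$ also contains $1$ and the color of his first clearing strike, so $|A|\geq 4$. Hence each cell shrinks $L(h)$ until $|L(h)|\leq 2$. Bob does this for $h_1,\dots,h_4$ and wins by coloring $H$ as before.
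\end{proof}

Each of these constructions gains exactly one color over $2\chi$. The second one is not outerplanar, since many cells share an edge.

\begin{question}
Is there a planar graph with game chromatic number at least $10$? Is there an outerplanar graph with game chromatic number $7$?
\end{question}

\section{A strategy for Bob on chordal graphs}

When cliques are large, Bob can allow Alice some free moves, and his gain grows linearly with the clique number.

\begin{theorem}\label{chordal}
For every positive integer $s$ there is a chordal graph with clique number $50s+1$ and game chromatic number greater than $101s$.
\end{theorem}

\begin{proof}
Take a clique $X$ of size $16s$, completely joined to two cliques $K_1,K_2$ of size $34s$. To each $K_i$ attach $8s+4$ pairs of cliques $(Y,Z)$ with $|Y|=16s$ and $|Z|=34s$, joining $Y$ completely to $K_i$ and to $Z$. Add $3000s$ pendants to each $K_i$ and to each $Y\cup Z$. These will suffice, as Bob will win within $1000s$ moves. Our graph consists of two copies of this one. It is chordal with clique number $50s+1$. Let $q\leq 101s$. Bob plays in a copy missed by Alice's first move.

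Write $C^\circ$ for the uncolored part of a set $C$. If $C$ is one of the cliques with pendants and $C^\circ\neq\emptyset$, define its \emph{slack} as
$$|L(C^\circ)|-2|C^\circ|.$$
Striking $C$ with a color from $L(C^\circ)$ is legal and lowers the slack by one. A move of Alice raises the slack by at most one, and only if she plays in $C$. So if the slack is negative on Bob's turn, he keeps it negative and wins, at the latest when one vertex of $C$ is left. This settles the case $q<100s$. Assume that $q\geq 100s$.

Bob plays four stages for each $K_i$. In a stage he picks an uncolored pair $(Y,Z)$ attached to $K_i$. He strikes $C=Y\cup Z$ with colors from $L(C^\circ)$ until all of $Y$ is colored. The slack of $C$ starts at no more than $s$. So, unless she loses, Alice makes at most $s$ moves outside $C$ during a stage, and at most $8s$ such moves in total. In particular, an uncolored pair is always available.

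Let $A$ be the set of colors on the cliques $Y$ from the earlier stages for $K_i$. Bob strikes with a color from $A$ whenever possible. Thus each move in which Alice uses a color from $A$ on $C$ directly follows a strike with a color from $A$. All colors played on $C$ and in these strikes are distinct, so at most $|A|/2$ vertices of $Y$ get colors from $A$. After the stage $A$ therefore has at least $16s+|A|/2$ elements. The four stages give at least $16s$, $24s$, $28s$ and $30s$ colors. For $i=1,2$, fix a set $A_i$ of exactly $30s$ colors, all of which appear on cliques $Y$ attached to $K_i$.

Let $\Lambda_i$ be the set of colors which are neither in $A_i$ nor used on $X\cup K_i$. Then $L(K_i^\circ)\subseteq\Lambda_i$. Define
$$\Phi=\sum_{i=1}^{2}\bigl(|\Lambda_i|-2|K_i^\circ|\bigr)-|X^\circ|.$$
If $X\cup K_1\cup K_2$ were uncolored, we would have
$$\Phi\leq 2(101s-30s-68s)-16s=-10s.$$
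Each colored vertex of this set raises $\Phi$ by at most one. Indeed, this is clear for a vertex of $X$, and a vertex of $K_i$ removes its own color from $\Lambda_i$. Hence $\Phi\leq -2s$ after the eight stages.

Now, as long as $X^\circ\neq\emptyset$, Bob gives a vertex of $X^\circ$ a color from $\Lambda_1\cap\Lambda_2$. Such a move is legal. A suitable color exists, because fewer than $16s$ vertices of $X$ and at most $8s+16s$ vertices of $K_1\cup K_2$ are colored, so fewer than $60s+16s+24s\leq q$ colors are excluded. Bob's move lowers $\Phi$ by one, and Alice's reply raises it by at most one. So $\Phi<0$ when $X$ is fully colored and it is Bob's turn. Then $|\Lambda_i|<2|K_i^\circ|$ for some $i$. This $K_i$ has an uncolored vertex and negative slack, and Bob wins.
\end{proof}

We did not optimize the constant. Theorem \ref{chordal} and the upper bound of Zhu \cite{Zh00} leave the following question.

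\begin{question}
What is the infimum of all $\rho$ such that every graph of treewidth $k$ has game chromatic number at most $(\rho+o(1))k$? Is it smaller than $3$?
\end{question}

\end{document}
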